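\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\Fc}{\F^{\mathrm c}}
\newcommand{\Fa}{\F^{\mathrm{aux}}}
\newcommand{\ocsp}{\textup{\#OCSP}}
\newcommand{\ccsp}{\textup{\#CCSP}}
\newcommand{\Wone}{\textup{\#W[1]}}
\newcommand{\dom}{\operatorname{dom}}

\title{Counting constraint satisfaction parameterized by solution size:\\ a dichotomy for all finite languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the parameterized complexity of counting solutions of a constraint satisfaction problem in which exactly $k$ variables from a designated set are nonzero. The other variables are auxiliary and may take any values. For every finite language on finite domains, with nonnegative rational weights, the problem is either solvable in time $2^{O(k)}n^{O(1)}$ or \Wone-hard. The criterion is decidable, and it stays the same if the number of occurrences of each nonzero value is prescribed. Constants are not assumed to be in the language.

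The framework contains both the classical counting CSP, where no variable is designated, and the setting of Bulatov and Marx, where all are. In the latter setting we also allow complex weights, and we show that a multiplicative form of weak separability is exactly the criterion. Auxiliary variables define constraints of unbounded arity, which defeats the usual bounded search tree. We show that they create just one new obstruction, a \emph{soft link}, and that in its absence one can always branch on a constant number of variables.
\end{abstract}

\section{Introduction}

Restricting the constraints of a constraint satisfaction problem (CSP) to a fixed finite \emph{language} gives a family of problems that is broad and yet can be classified. For counting solutions, the classical picture is complete. Bulatov \cite{Bul} proved that every language gives a problem that is either polynomial-time solvable or \#P-hard. Dyer and Richerby \cite{DR} made the criterion decidable, and the dichotomy extends to nonnegative \cite{CCL} and complex weights \cite{CC}.

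In parameterized complexity the basic question concerns small solutions. One value, $0$, is free, and exactly $k$ variables must take other values. Marx \cite{Marx} classified the Boolean decision problem by a property called \emph{weak separability}. Bulatov and Marx \cite{BM} treated larger domains, both for this \emph{size constraint} (OCSP) and for a \emph{cardinality constraint}, which prescribes how often each nonzero value occurs (CCSP). Their second classification depended on the hardness of \textsc{Biclique}, which Lin \cite{Lin} later proved.

These theorems concern the existence of a solution, and \cite{BM} assumes that the language is closed under substituting constants. Moreover, the size constraint has to range over \emph{all} variables. This excludes auxiliary variables, the usual means of building one constraint from others. It also excludes the central examples of the subject. To express hitting sets, low-weight codewords, or low-weight satisfying inputs of a circuit in a finite language, the natural encodings use intermediate variables that do not count towards $k$.

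For counting by solution size, only parts of the picture are known. Flum and Grohe \cite{FG} developed the theory of \Wone, and Creignou and Vollmer \cite{CV} considered Boolean formulas and circuits over a fixed basis. Aivasiliotis, G\"obel and Roth \cite{AGR}, building on \cite{AGRS}, set out the goal of classifying weighted parameterized counting CSPs. They obtained dichotomies for symmetric Boolean constraints of unbounded arity, which are incomparable with our results. The dichotomy for linear combinations of subgraph counts \cite{CDM} does not apply directly, because being a solution is not a property of the substructure induced by the nonzero variables. We know of no earlier classification for arbitrary finite languages.

\textbf{Results.}
We allow two sorts of variables, \emph{counted} and \emph{auxiliary}. The size or cardinality constraint concerns the counted ones, and the language specifies the sort of each argument. The counting problems are denoted by \ocsp\ and \ccsp.

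\begin{theorem}\label{th:intro1}
Let $\F$ be any finite language of nonnegative rational-valued functions. Then $\ocsp(\F)$ and $\ccsp(\F)$ are either both solvable in time $2^{O(k)}n^{O(1)}$ or both \Wone-hard. It is decidable which case holds.
\end{theorem}

Theorem~\ref{th:main} gives the criterion and also determines when the problem is \#P-hard for bounded $k$. If all variables are auxiliary, the statement is the classical counting dichotomy, which we use as a black box. If all are counted, we are in the setting of \cite{BM}. If every relation is included with all choices of sorts, the scope of the cardinality constraint becomes part of the input.

When all variables are counted, the weights may be arbitrary and the criterion can be read off the tables.

\begin{theorem}\label{th:intro2}
Let $\F$ be any finite language of functions of counted variables, with algebraic complex values. Suppose that every $g$ obtained from a member of $\F$ by substituting constants satisfies
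\[
g(s+t)\,g(\mathbf0)=g(s)\,g(t)
\]
whenever the tuples $s,t$ have disjoint supports and $g(\mathbf0)g(t)\ne0$. Then $\ocsp(\F)$ and $\ccsp(\F)$ are solvable in time $2^{O(k)}n^{O(1)}$. Otherwise both are \Wone-hard.
\end{theorem}

For relations, this identity is weak separability. Thus the degenerate tractable cases of \cite{BM}, the difference between size and cardinality constraints, and the dependence on constants all disappear for counting (Example~\ref{ex:decide}).

The main difficulty is caused by auxiliary variables. The algorithms of \cite{Marx,BM} branch on the variables of a constraint that is violated by the all-zero assignment. With auxiliary variables there need not be such a constraint: the contradiction may be spread over the whole instance. Lemma~\ref{lem:block} shows that a set of constant size to branch on still exists, and can be found, unless the language has a soft link. A soft link is a gadget that transmits a state between auxiliary variables and that can be broken by making counted variables nonzero. We show that any soft link makes the problem hard.

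Several ingredients have precedents. We simulate constants by interpolation and automorphisms, in the tradition of \cite{Lov,BD,DGJ}. We compute ratios of partition functions recursively, as in \cite{Wei}. Lemma~\ref{lem:block} is similar in spirit to the theorem that J\'onsson absorption implies absorption \cite{BB}, but concerns a different notion and has a different proof. Sharing one cost between several links is the idea behind the hardness of paired cut problems \cite{MR,KKPW}.

We do not classify the decision problem with auxiliary variables. Complex weights together with auxiliary variables, and counted variables with several free values, also remain open.

\textbf{Organization.}
Section~\ref{sec:prelim} defines the problems and shows that constants can be simulated. Section~\ref{sec:prop} introduces separability, gadgets and soft links. Section~\ref{sec:class} proves Theorem~\ref{th:intro1}, first the algorithm and then hardness. Section~\ref{sec:pure} derives Theorem~\ref{th:intro2}, and Section~\ref{sec:ex} contains examples.

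\section{Preliminaries}\label{sec:prelim}

Fix disjoint nonempty finite sets $D$ and $E$ with $0\in D$. Counted variables take values in $D$, and auxiliary variables in $E$. A \emph{language} $\F$ is a finite set of functions $f\colon D^p\times E^q\to\mathbb K$, where $p,q\ge0$ depend on $f$ and $\mathbb K$ is a fixed number field. Relations are identified with their indicator functions. We always assume that either all values are nonnegative rationals or there are no auxiliary variables.

An \emph{instance} $I$ has a set $W$ of counted variables, a set of auxiliary variables, and a list of constraints. A constraint applies a function of $\F$ to variables of the right sorts. Variables and constraints may be repeated. The \emph{weight} of an assignment is the product of the values of the constraints. A \emph{solution} is an assignment of nonzero weight, of any size. A solution is \emph{ground} if it is zero on $W$.

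For $\tau\colon W\to D$, let $N_I(\tau)$ be the total weight of the assignments extending $\tau$. By our assumption, $N_I(\tau)\ne0$ if and only if $\tau$ extends to a solution. The instance is \emph{0-valid} if $N_I(\mathbf0)\ne0$, that is, if it has a ground solution.

The \emph{support} of a tuple or partial assignment $\tau$ over $D$ is the set of its nonzero positions, and its \emph{size} $|\tau|$ is the number of them. Tuples $s,t$ are \emph{disjoint} if their supports are, and then $s+t$ is their union. For $Q\subseteq D$, the tuple $t|_Q$ is obtained by replacing the entries outside $Q$ by $0$. With an indeterminate $z_d$ for each $d\in D\setminus\{0\}$, put
\[
z^\tau=\prod_{v:\,\tau(v)\ne0}z_{\tau(v)},\qquad Z_I=\sum_{\tau\colon W\to D}N_I(\tau)\,z^\tau .
\]
We write $Z_I(z)$ for the polynomial obtained by setting every $z_d$ equal to $z$.

The problem $\ocsp(\F)$ asks for the coefficient of $z^k$ in $Z_I(z)$. The problem $\ccsp(\F)$ asks for the coefficient in $Z_I$ of a given monomial of total degree $k$. The parameter is $k$, and $n$ is the size of $I$. Summing over the monomials of degree $k$ reduces \ocsp\ to \ccsp. So we give algorithms for \ccsp\ and prove hardness for \ocsp.

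\subsection{Constants}

Let $\Fc$ be the finite language obtained from $\F$ by substituting constants for any of the arguments. An instance of $\Fc$ can be viewed as an instance of $\F$ with constants in some positions. Constants do not count towards the size. For a partial assignment $\rho$, we write $I|\rho$ for the instance obtained by substituting its values. Let $\Fa$ consist of the members of $\Fc$ that have no counted arguments.

\begin{lemma}\label{lem:const}
There is a constant $e$ such that $\ocsp(\Fc)$ with parameter $k$ can be solved in polynomial time using queries to $\ocsp(\F)$ with parameters at most $k+e$.
\end{lemma}

\begin{proof}
Give each nonzero value of $D$ the \emph{activity} $z$, and all other values of $D\cup E$ the activity $1$. Two values of the same sort are \emph{twins} if exchanging them in a single argument never changes the value of a function of $\F$. Let $\Omega$ be the set of twin classes, and let $\lambda_\omega\ne0$ be the sum of the activities in class $\omega$. The functions of $\F$ are well defined on classes. Hence $Z_I(z)$ is the sum, over all assignments of classes to the variables, of the weight times the product of the activities. We work over $\Omega$, where distinct elements are not twins. An \emph{automorphism} is a sort-preserving permutation $\alpha$ of $\Omega$ with $f(\alpha(t))=f(t)$ for all $f\in\F$ and all $t$.

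Fix integers $n_\omega\ge0$. For each $\omega$, introduce $1+n_\omega$ new variables of the sort of $\omega$, called \emph{anchors} with label $\omega$. Let $b_\omega$ be one of them, and let $\ell(b)$ denote the label of an anchor $b$. Given an instance $I$ of $\Fc$, replace every constant from class $\omega$ by $b_\omega$.

Call an assignment $\psi$ of the anchors \emph{correct} if $f(\psi(t))=f(\ell(t))$ for all $f\in\F$ and all tuples $t$ of anchors. We claim that the correct assignments are the maps $\alpha\circ\ell$ with $\alpha$ an automorphism. These are clearly correct. Conversely, let $\psi$ be correct and put $\alpha(\omega)=\psi(b_\omega)$. Then $\alpha$ preserves all function values. Two elements with the same image would be twins, so $\alpha$ is an automorphism. Now put an arbitrary anchor $b$ in one argument and anchors of the form $b_\omega$ in the others. Since $\alpha$ is onto, this shows that $\psi(b)$ and $\alpha(\ell(b))$ are twins, hence equal.

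Each quantity $f(\psi(t))$ takes finitely many values. By Lagrange interpolation, the indicator of correctness is a polynomial in these quantities. Each of its monomials is realized by adding constraints on the anchors. Therefore a fixed linear combination of the polynomials of instances of $\F$ equals
\[
\Lambda\sum_{\alpha}\Big(\prod_\omega\lambda_{\alpha(\omega)}^{n_\omega}\Big)Z_{\alpha I}(z),\qquad\text{where }\Lambda=\prod_\omega\lambda_\omega .
\]
Here $\alpha$ ranges over the automorphisms, and $\alpha I$ is $I$ with $\alpha$ applied to its constants.

Taking $\mathbb K[z]$-linear combinations over finitely many vectors $(n_\omega)$, we can replace the bracket by
\[
P(\alpha)=\prod_\omega\ \prod_{\lambda\ne\lambda_\omega}(\lambda_{\alpha(\omega)}-\lambda),
\]
where $\lambda$ ranges over the distinct activities of classes. This vanishes unless $\alpha$ preserves activities. If it does, then $P(\alpha)=P(\mathrm{id})\neq0$ and $Z_{\alpha I}(z)=Z_I(z)$. As the characteristic is zero, we obtain
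\[
q(z)Z_I(z)=\sum_i q_i(z)Z_{I_i}(z)
\]
with fixed polynomials $q\ne0$ and $q_i$, and instances $I_i$ of $\F$ computable in polynomial time. Take $e$ to be the order of vanishing of $q$ at $0$.
\end{proof}

\subsection{Reductions}

Hardness is meant under parameterized Turing reductions. Counting $k$-cliques is \Wone-hard \cite{FG}. Taking $k$ copies of the vertex set shows that the same holds for \emph{multicolored cliques}: given a graph partitioned into independent sets $U_1,\dots,U_k$, count the cliques with one vertex in each part. We write $E_{ij}$ for the set of edges between $U_i$ and $U_j$.

A nonnegative matrix is \emph{block-rank-1} if, after deleting zero rows and columns and permuting the others, it is block diagonal with positive blocks of rank one. A nonnegative language on $E$ is \emph{balanced} if the following holds for every instance and all disjoint nonempty tuples $x,y$ of its variables: the matrix whose $(a,b)$ entry is the total weight of the assignments with $x=a$ and $y=b$ is block-rank-1.

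\begin{theorem}[Cai, Chen and Lu \cite{CCL}, extending \cite{Bul,DR}]\label{th:ccl}
For a finite language with nonnegative rational values, the total weight of all assignments of an instance is computable in polynomial time if the language is balanced, and is \#P-hard to compute otherwise. Balance is decidable.
\end{theorem}

In particular, if $\Fa$ is balanced, then $N_I(\tau)$ is computable in polynomial time for all instances $I$ of $\Fc$.

\section{Properties of constraints}\label{sec:prop}

\subsection{Separability}

\begin{definition}
A function $g$ of counted variables with $g(\mathbf0)\ne0$ is \emph{separable} if $g(s+t)g(\mathbf0)=g(s)g(t)$ for all disjoint $s,t$ with $g(t)\ne0$.
\end{definition}

For a relation this says that if $t$ belongs to it, then $s+t$ belongs to it exactly when $s$ does. These are the union and difference conditions of weak separability \cite{Marx,BM}.

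\subsection{Gadgets}

In the rest of this section, weights are nonnegative. Choose a list of \emph{terminals} of an instance that includes all its counted variables. The instance \emph{realizes} the function of the terminals obtained by summing the weight over the other variables. For example, $I$ realizes $N_I$. For an integer $j$, let $g^{[j]}$ equal $g^j$ where $g>0$, and $0$ elsewhere.

Let $\langle\F\rangle$ be the closure of $\Fc$ under realization and the operations $g\mapsto g^{[j]}$. It is closed under substituting constants, since substitution commutes with both operations. Using $j=0$, it contains every relation defined from supports of its members by conjunction and existential quantification of auxiliary variables.

\begin{lemma}\label{lem:gadget}
For every finite $\mathcal G\subseteq\langle\F\rangle$, the problem $\ocsp(\mathcal G)$ reduces to $\ocsp(\F)$.
\end{lemma}

\begin{proof}
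By Lemma~\ref{lem:const}, it suffices to undo one operation at a time. An occurrence of a realized function is replaced by a copy of the realizing instance with fresh nonterminals. These are auxiliary, so $k$ does not change.

If $g^{[j]}$ occurs $m$ times, replace each occurrence by $i\geq 1$ copies of $g$. The answer is then $\sum_\xi A_\xi\xi^i$. Here $\xi$ ranges over the polynomially many products of $m$ positive values of $g$, and $A_\xi$ does not depend on $i$. Solve a Vandermonde system for the $A_\xi$, and return $\sum_\xi A_\xi\xi^j$.
\end{proof}

\subsection{Soft links}

\begin{definition}
A \emph{soft link} of $\F$ consists of an instance of $\Fc$, disjoint tuples $x,y$ of its auxiliary variables, and tuples $a,b$ of values, such that
\begin{enumerate}
\item some ground solution has $x=a$, and some ground solution has $y=b$;
\item no ground solution has both $x=a$ and $y=b$;
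\item some solution has both $x=a$ and $y=b$.
\end{enumerate}
\end{definition}

The simplest example is $x+y=w$ over $\mathbb Z_2$, with $w$ counted. The link forces $x=y$ unless we pay for $w$.

\begin{lemma}\label{lem:glue}
Suppose that $\F$ has no soft link. Let $\sigma$ be a solution of an instance of $\Fc$, and let $Y$ be a nonempty set of variables. If for every $y\in Y$ some ground solution gives $y$ the value $\sigma(y)$, then some ground solution agrees with $\sigma$ on all of $Y$.
\end{lemma}

\begin{proof}
The counted variables in $Y$ are zero in $\sigma$, so every ground solution agrees with $\sigma$ on them. Add the auxiliary variables of $Y$ one at a time. A failure at some step would be a soft link between the new variable and the tuple of the earlier ones.
\end{proof}

A set $X$ of counted variables \emph{blocks} an instance if every solution is nonzero somewhere on $X$. The next lemma replaces the step ``take a violated constraint'' of a bounded search tree.

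\begin{lemma}\label{lem:block}
Suppose that $\Fa$ is balanced and $\F$ has no soft link. There are a constant $\kappa$ and a polynomial-time algorithm that, given an instance $J$ of $\Fc$ that is not 0-valid, finds a set of at most $\kappa$ counted variables that blocks $J$.
\end{lemma}

\begin{proof}
If $J$ has no variables, return the empty set. Otherwise, call a pair $(x,d)$ of a variable and a value of its sort a \emph{literal}. Let $m\ge2$ be a constant bounding the number of literals on the variables of one constraint, and put $L=m+1$.

View a set $C$ of constraints of $J$ as an instance on all the variables of $J$. Say that $C$ \emph{excludes} $(x,d)$ if no ground solution of $C$ has $x=d$. This property is preserved when $C$ grows, and it can be tested in polynomial time by Theorem~\ref{th:ccl}. The set of all constraints excludes every literal. The empty set excludes only the literals with $x$ counted and $d\ne0$.

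A \emph{blocker} of $(x,d)$ is a set $X$ of counted variables such that every solution of $J$ with $x=d$ is nonzero somewhere on $X$. We maintain a table of blockers. Initially it holds the blocker $\{x\}$ for each literal with $x$ counted and $d\ne0$, and nothing else. Let $h(x,d)$ be the size of the stored blocker, or $\infty$ if there is none. A literal is \emph{$i$-heavy} if $h(x,d)>m^i$.

Suppose that an $L$-heavy literal exists. We show how to improve the table. Let $C_{L+1}$ be the set of all constraints. For $i=L,L-1,\dots,0$, let $C_i$ be an inclusion-minimal subset of $C_{i+1}$ that excludes some $i$-heavy literal. These sets exist because an $(i+1)$-heavy literal is $i$-heavy, and they are found by deleting constraints greedily. The empty set excludes no $0$-heavy literal, so we can pick a constraint $c\in C_0$.

Let $B_i$ be the set of literals on the variables of $c$ that are excluded by $C_i\setminus\{c\}$. Then $B_0\subseteq B_1\subseteq\dots\subseteq B_L$, and each of these $m+2$ sets has at most $m$ elements. Hence $B_i=B_{i+1}$ for some $i<L$. By the minimality of $C_i$, no literal in $B_i$ is $i$-heavy. So the union $X$ of the stored blockers of the literals in $B_i$ has size at most $m\cdot m^i$.

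Let $(x,d)$ be an $(i+1)$-heavy literal excluded by $C_{i+1}$. By minimality, it is not excluded by $C'=C_{i+1}\setminus\{c\}$. We claim that $X$ is a blocker of $(x,d)$. Otherwise, some solution $\sigma$ of $J$ has $\sigma(x)=d$ and is zero on $X$. Then $\sigma$ uses no literal of $B_i=B_{i+1}$. Thus each value that $\sigma$ gives to $x$ or to a variable of $c$ occurs there in some ground solution of $C'$. By Lemma~\ref{lem:glue}, one ground solution of $C'$ agrees with $\sigma$ on all these variables. It satisfies $c$ and has $x=d$, contradicting the fact that $C_{i+1}$ excludes $(x,d)$.

Since $|X|\le m^{i+1}<h(x,d)$, storing $X$ decreases $h(x,d)$, and the new value is at most $m^L$. Each entry can be decreased in this way at most $m^L+1$ times. So after polynomially many rounds no literal is $L$-heavy. Now choose any variable and return the union of the blockers of its literals. This set blocks $J$ and has size at most $(|D|+|E|)m^L$.
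\end{proof}

\section{Classification with auxiliary variables}\label{sec:class}

\begin{theorem}\label{th:main}
Let $\F$ be a finite language with nonnegative rational values. Consider the following conditions.
\begin{enumerate}
\item[\textup{(C1)}] $\Fa$ is balanced.
\item[\textup{(C2)}] $N_I$ is separable for every 0-valid instance $I$ of $\Fc$.
\item[\textup{(C3)}] $\F$ has no soft link.
\end{enumerate}
The following statements hold for both $\ocsp(\F)$ and $\ccsp(\F)$.
\begin{itemize}
\item If all three conditions hold, the problem is solvable in time $2^{O(k)}n^{O(1)}$.
\item If \textup{(C1)} holds but \textup{(C2)} or \textup{(C3)} fails, the problem is solvable in time $n^{O(k)}$ and is \Wone-hard.
\item If \textup{(C1)} fails, the problem is \#P-hard even with $k$ bounded by a constant, and hence \Wone-hard.
\end{itemize}
Each of the three conditions is decidable.
\end{theorem}

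\subsection{The algorithm}

Under (C1), evaluating $N_I(\tau)$ for all $\tau$ of size $k$ takes time $n^{O(k)}$. Under all three conditions, the hypotheses of the next lemma hold by Theorem~\ref{th:ccl}, Lemma~\ref{lem:block} and (C2). The lemma does not require nonnegative weights.

\begin{lemma}\label{lem:alg}
Suppose that, for instances $I$ of $\Fc$,
\begin{enumerate}
\item $N_I(\tau)$ is computable in polynomial time;
\item if $I$ is not 0-valid, a blocking set of size at most a constant $\kappa$ is computable in polynomial time;
\item if $I$ is 0-valid, $N_I$ is separable.
\end{enumerate}
Then $\ccsp(\F)$ is solvable in time $2^{O(k)}n^{O(1)}$.
\end{lemma}

\begin{proof}
We compute with truncated power series in the $z_d$. The notation $\equiv_j$ means that all coefficients of total degree at most $j$ agree.

\emph{Branching.}
Given an instance $J$ and a budget $j$, start with the empty partial assignment $\rho$. If $J|\rho$ is 0-valid, output $\rho$. Otherwise find a set $X$ that blocks $J|\rho$, and branch on all extensions of $\rho$ to $X$ that are not identically zero on $X$. Discard branches of size greater than $j$. The output is a set $\mathcal R(J,j)$ of partial assignments with
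\begin{equation}\label{eq:branch}
Z_J\equiv_j\sum_{\rho\in\mathcal R(J,j)}z^\rho Z_{J|\rho}.
\end{equation}
Every branching step increases the size. Hence $|\dom\rho|\le\kappa|\rho|$, at most $|D|^{\kappa i}$ outputs have size $i$, and the time is $2^{O(j)}n^{O(1)}$. By \eqref{eq:branch}, it suffices to compute $Z_I$ up to degree $k$ for 0-valid instances $I$.

\emph{Ratios.}
Let $I$ be 0-valid and put $\nu=N_I/N_I(\mathbf0)$. We apply $\nu$ to partial assignments by extending them with zeros. For $T\subseteq W$, let $Z_T$ be the sum of $\nu(\tau)z^\tau$ over all $\tau$ with support in $T$. Its constant term is $1$. For $v\in T$, define
\[
R(T,v)=Z_T/Z_{T\setminus\{v\}}.
\]
Then $Z_I=N_I(\mathbf0)Z_W$, and $Z_W$ is a telescoping product of $|W|$ such ratios.

We compute $R(T,v)$ up to degree $j$ recursively. For $j=0$ the answer is $1$. For $j\geq1$ and $d\ne0$, let $J_d$ be $I$ with $d$ substituted for $v$ and $0$ substituted for the variables of $W\setminus T$. For $\rho\in\mathcal R(J_d,j-1)$, let $\rho_d$ be $\rho$ extended by $v\mapsto d$. As $J_d|\rho$ is 0-valid, we have $\nu(\rho_d)\ne0$. Separability therefore gives $\nu(\rho_d+\tau)=\nu(\rho_d)\nu(\tau)$ for every $\tau$ with support in $T\setminus\dom\rho_d$. Split $Z_T$ according to the value of $v$ and apply \eqref{eq:branch}. This gives
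\[
R(T,v)\equiv_j 1+\sum_{d\ne0}\ \sum_{\rho\in\mathcal R(J_d,j-1)}\nu(\rho_d)\,z^{\rho_d}\,\frac{Z_{T\setminus\dom\rho_d}}{Z_{T\setminus\{v\}}}.
\]
If $|\rho_d|=i$, the last fraction is a product of at most $\kappa i$ inverses of ratios $R(T',v')$. These are needed only up to degree $j-i$, and $i\ge1$. So the running time satisfies
\[
t(j)\le c^jn^{O(1)}+\sum_{i=1}^jc^i\,t(j-i)
\]
for a constant $c$, which gives $t(j)=2^{O(j)}n^{O(1)}$. The series that occur are truncated quotients $Z_{T'}/Z_T$ and sums of the displayed terms. Their coefficients have bit length polynomial in $n$ and $k$.
\end{proof}

\subsection{Hardness}

If (C1) fails, then $\ocsp(\Fc)$ is \#P-hard for $k=0$ by Theorem~\ref{th:ccl}. Lemma~\ref{lem:const} transfers this to $\ocsp(\F)$ with bounded $k$. We treat the other two conditions in turn.

\subsubsection{Nonseparable functions}

If (C2) fails for $I$, apply the next lemma to $g=N_I$ and then use Lemma~\ref{lem:gadget}. The lemma allows arbitrary values in $\mathbb K$.

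\begin{lemma}\label{lem:nonsep}
Let $g$ be a function of counted variables with $g(\mathbf0)\ne0$ that is not separable. Then $\ocsp(\{g\}^{\mathrm c})$ is \Wone-hard.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the finite set of functions $h/h(\mathbf0)$ with $h\in\{g\}^{\mathrm c}$ and $h(\mathbf0)\ne0$. We may use these as constraints, since they differ from members of $\{g\}^{\mathrm c}$ by known nonzero factors.

For $Q\subseteq D\setminus\{0\}$, a tuple is \emph{over $Q$} if its entries lie in $Q\cup\{0\}$. Choose an inclusion-minimal $Q$ for which there are $f\in\mathcal L$ and disjoint $s,t$ over $Q$ with
\[
f(t)\ne0,\qquad f(s+t)\ne f(s)f(t).
\]
Fix such $f,s,t$, and put $\alpha=f(s)$, $\beta=f(t)$ and $\gamma=f(s+t)$. A map $c\colon Q\to D\setminus\{0\}$, extended by $c(0)=0$, is \emph{faithful} if $h(c(u))=h(u)$ for all $h\in\mathcal L$ and all $u$ over $Q$. We need two facts.

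\smallskip
(i) \emph{There is no partition of $Q$ into nonempty parts $Q_1,\dots,Q_p$ with $p\ge2$ such that $h(u)=\prod_ih(u|_{Q_i})$ for all $h\in\mathcal L$ and all $u$ over $Q$.}

Otherwise every $f(t|_{Q_i})$ is nonzero. The minimality of $Q$ gives $f((s+t)|_{Q_i})=f(s|_{Q_i})f(t|_{Q_i})$ for each $i$. Multiplying these identities yields $\gamma=\alpha\beta$, a contradiction.

\smallskip
(ii) \emph{If $c$ and $c'$ are faithful, then $f(c(s)+c'(t))=\gamma$.}

Indeed, $f(c'(t))=\beta\ne0$. So substituting the nonzero entries of $c'(t)$ into $f$ and dividing by $\beta$ gives a member of $\mathcal L$. Applying the faithfulness of $c$ and $c'$ to this member, we get $f(c(s)+c'(t))=f(c'(s)+c'(t))$. The right side is $f(c'(s+t))=\gamma$.

\smallskip
\emph{Simulating Boolean variables.}
Define $\varphi(0,0)=1$, $\varphi(1,0)=\alpha$, $\varphi(0,1)=\beta$ and $\varphi(1,1)=\gamma$. The \emph{selection problem} has Boolean variables partitioned into classes $V_1,\dots,V_m$. Its constraints are of the form $\varphi(u,v)$, where $u$ and $v$ are variables from different classes or one of them is the constant $0$. It asks for the total weight of the assignments with exactly one $1$ in each class, and its parameter is $m$. We reduce it to $\ocsp(\{g\}^{\mathrm c})$.

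Replace each Boolean variable $v$ by counted variables $v_d$ for $d\in Q$, and let $v_0$ denote the constant $0$. Replace $\varphi(u,v)$ by the constraint $f$ with $u_{s_i}$ in position $i$ if $s_i\ne0$, and with $v_{t_i}$ there otherwise. A Boolean constant $0$ is replaced by constants $0$.

The new variables form $m|Q|$ groups $\{v_d:v\in V_j\}$. Ask for size $m|Q|$, and use inclusion--exclusion over the sets of groups that are replaced by $0$. This gives the total weight of the assignments with exactly one nonzero variable in each group. On class $V_j$, such an assignment chooses for every $d\in Q$ a variable $v\in V_j$ and a nonzero value $c_j(d)$ for $v_d$. Partition $Q$ into $Q_1,\dots,Q_p$ according to the chosen $v$.

For $h\in\mathcal L$ and a tuple $u$ over $Q$, adding the constraint $h(v_{u_1},v_{u_2},\dots)$ for \emph{every} $v\in V_j$ multiplies the weight by
\[
\xi_{j,h,u}=\prod_{i=1}^p h\big(c_j(u|_{Q_i})\big).
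\]
This number lies in a finite set that does not depend on the instance. Repeating the constraints gives its powers. By Lagrange interpolation, $2^{O(m)}$ queries therefore give the total weight of those assignments for which $\xi_{j,h,u}=h(u)$ for all $j,h,u$.

Consider such an assignment and a class $V_j$. Taking $u$ over a single part $Q_i$ gives $h(c_j(u))=h(u)$. For general $u$ the condition then reads $h(u)=\prod_ih(u|_{Q_i})$. By (i) we have $p=1$, and so $c_j$ is faithful. Conversely, the condition holds whenever $p=1$ and $c_j$ is faithful.

Thus we are summing over choices of one variable and one faithful map for each class. By faithfulness and (ii), every copy of $f$ takes the corresponding value of $\varphi$. The result is $C^m$ times the answer to the selection problem, where $C\ge1$ is the number of faithful maps.

\smallskip
\emph{The selection problem is hard.}
We reduce from counting multicolored cliques. Let $\Delta$ be the number of vertices of the graph.

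Suppose that $\alpha\ne0$. Use the classes $U_1,\dots,U_k$. For a set $P$ of pairs $i<j$, add $\varphi(u,v)$ for all edges $uv$ with $u\in U_i$, $v\in U_j$ and $(i,j)\in P$. Add constraints $\varphi(u,0)$ and $\varphi(0,u)$ until every vertex occurs exactly $\Delta$ times in each argument. With $\eta=\gamma/(\alpha\beta)-1\ne0$, the answer is
\[
(\alpha\beta)^{k\Delta}\sum_{u_1\in U_1,\dots,u_k\in U_k}\ \prod_{(i,j)\in P}\big(1+\eta\,[u_iu_j\text{ is an edge}]\big).
\]
The sum of these answers over all $P$, with signs $(-1)^{\binom k2-|P|}$, is $(\alpha\beta)^{k\Delta}\eta^{\binom k2}$ times the number of multicolored cliques.

Suppose that $\alpha=0$, so that $\gamma\ne0$. Use the classes $U_i$ and $E_{ij}$. Add $\varphi(e,u)$ for every edge $e$ and each endpoint $u$ of $e$. Add constraints $\varphi(0,u)$ until every vertex occurs $\Delta$ times. A selection has nonzero weight exactly when it consists of a clique and its edges. Its weight is then $\gamma^{k(k-1)}\beta^{k\Delta-k(k-1)}$.
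\end{proof}

\subsubsection{Soft links}

\begin{lemma}\label{lem:link}
If $\Fa$ is balanced and $\F$ has a soft link, then $\ocsp(\F)$ is \Wone-hard.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget}, we may use any fixed finite subset of $\langle\F\rangle$.

\emph{Normalizing the link.}
Let $I,x,y,a,b$ be a soft link, and let $w$ list the counted variables of $I$. Let $R(x,y,w)$ be the projection of the set of solutions of $I$ to these variables, and put $R_0(x,y)=R(x,y,\mathbf0)$. By balance, the bipartite graph $R_0$ is a disjoint union of complete bipartite graphs and isolated vertices.

On the non-isolated values of $x$, write $u\sim u'$ if $u$ and $u'$ have a common neighbor in $R_0$. This is an equivalence relation, and we call its classes \emph{states}. Define
\[
S(u,u',w)\iff\exists u_1,y:\ u\sim u_1\ \wedge\ R(u_1,y,w)\ \wedge\ R_0(u',y).
\]
The relations $\sim$ and $S$ belong to $\langle\F\rangle$. The relation $S$ depends only on $w$ and the states of $u$ and $u'$, and $S(u,u',\mathbf0)$ holds exactly when these states are equal.

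A \emph{state variable} is a tuple $u$ of auxiliary variables with the constraint $\mu^{[-1]}(u)$, where $\mu(u)=\sum_{u'}[u\sim u']$. The tuples in each state then have total weight $1$. So summing over a state variable is the same as summing over the states, and we regard $S$ as a relation on states.

Let $a'$ be a neighbor of $b$ in $R_0$. The definition of a soft link gives $a\not\sim a'$ and $S(a,a',\tau)$ for some $\tau$. Choose states $q\ne q'$ and a tuple $\tau$ with $S(q,q',\tau)$ so that $\ell=|\tau|$ is as small as possible. Then $\ell\ge1$. Put
\[
T=\{\tau:\ |\tau|=\ell,\ S(q,q',\tau)\},\qquad M(w,w')=\sum_{p}S(q,p,w)\,S(q,p,w'),
\]
where $p$ ranges over the states. We have $M\in\langle\F\rangle$, and $M(\tau,\tau')\ge1$ for $\tau,\tau'\in T$.

If $S(q,q,\tau)$ holds for some $\tau\in T$, then $M(\mathbf0,\mathbf0)=M(\tau,\mathbf0)=M(\mathbf0,\tau)=1$ and $M(\tau,\tau)\ge2$. In that case $M$ is not separable, and Lemma~\ref{lem:nonsep} applies. We may therefore assume that
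\begin{equation}\label{eq:jump}
S(q,q,\tau)\text{ fails for every }\tau\in T.
\end{equation}

\emph{The reduction.}
We count multicolored cliques. Repeatedly delete vertices that have no neighbor in some other part. If a part becomes empty, the answer is $0$.

For every vertex or edge $o$, introduce a copy $w_o$ of the tuple $w$. Call $o$ \emph{active} if $w_o\ne\mathbf0$. Let $O=(o_1,\dots,o_j)$ be a nonempty list, and let $p_0,p_j$ be states or state variables. A \emph{chain from $p_0$ to $p_j$ along $O$} consists of new state variables $p_1,\dots,p_{j-1}$ and the constraints $S(p_{i-1},p_i,w_{o_i})$ for $1\le i\le j$. Add the following chains.
\begin{enumerate}
\item For each of the sets $U_i$ and $E_{ij}$, add a chain from $q$ to $q'$ along that set.
\item For each $v\in U_i$ and $j\ne i$, create a state variable $p_{v,j}$. Add two chains from $q$ to $p_{v,j}$, one along $(v)$ and one along the list of edges from $v$ to $U_j$.
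\end{enumerate}
Ask for size $\big(k+\binom k2\big)\ell$.

A chain of the first kind has to change state at least once, which costs at least $\ell$. These chains use disjoint sets of counted variables. Hence, in a solution of the required size, each $U_i$ and each $E_{ij}$ has exactly one active element $o$, and $w_o\in T$. Conversely, every such choice satisfies the chains of the first kind with total weight $1$, because their states are then determined.

Given such a choice, consider the two chains that end in $p_{v,j}$. Each contains at most one active element. Their total weight is
\begin{itemize}
\item $1$ if neither contains an active element;
\item $0$ if exactly one does, since the other chain forces $p_{v,j}=q$ and \eqref{eq:jump} applies;
\item $M(w_v,w_e)\ge1$ if $v$ and an edge $e$ of the second chain are active.
\end{itemize}
So the weight is nonzero exactly when the active vertices and edges form a clique. Each multicolored clique contributes
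\[
\sum_{(\tau_i),\,(\tau_{ij})}\ \prod_{i<j}M(\tau_i,\tau_{ij})\,M(\tau_j,\tau_{ij}),
\]
where all $\tau_i$ and $\tau_{ij}$ range over $T$. This number is positive and is computable from $k$ alone. Dividing by it gives the number of cliques.
\end{proof}

\subsection{Deciding the criterion}

The next proposition completes the proof of Theorem~\ref{th:main}, and hence of Theorem~\ref{th:intro1}.

\begin{proposition}
Conditions \textup{(C1)}, \textup{(C2)} and \textup{(C3)} are decidable.
\end{proposition}

\begin{proof}
Condition (C1) is decidable by Theorem~\ref{th:ccl}.

For (C3), we build one instance $I^*$. Its auxiliary variables are the triples in $E^3$, and its counted variables are the elements of $D\setminus\{0\}$. For $i=1,2,3$, let $\sigma_i$ give the variable $(e_1,e_2,e_3)$ the value $e_i$. Let $\sigma_1$ and $\sigma_2$ be zero on the counted variables, and let $\sigma_3(d)=d$. The instance $I^*$ has all constraints of $\Fc$ on these variables that are nonzero under all three assignments.

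We claim that (C3) holds if and only if some ground solution of $I^*$ agrees with $\sigma_3$ on all triples with $e_3\in\{e_1,e_2\}$. If there is no such solution, then $I^*$ is a soft link between the triples with $e_3=e_1$ and those with $e_3=e_2\ne e_1$. Conversely, take any soft link, with ground solutions $\sigma'_1,\sigma'_2$ as in item~1 of the definition and a solution $\sigma'_3$ as in item~3. Map each auxiliary variable $v$ to $(\sigma'_1(v),\sigma'_2(v),\sigma'_3(v))$. Map each counted variable $v$ to the variable $\sigma'_3(v)$, or to the constant $0$ if that value is $0$. This maps constraints to constraints of $I^*$. A ground solution of $I^*$ of the stated kind would pull back to one that contradicts item~2.

For (C2), suppose that $N_I$ violates separability at $s,t$. Substitute $0$ for the counted variables outside both supports. Within each support, identify the variables that have the same value. After adding unconstrained variables, we may assume that the counted variables are $u_d,v_d$ for $d\in D\setminus\{0\}$, with $s(u_d)=d$ and $t(v_d)=d$. Write $N_{00},N_{10},N_{01},N_{11}$ for the values of $N_I$ at $\mathbf0,s,t,s+t$. Then (C2) says that every instance with these counted variables satisfies
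\begin{equation}\label{eq:four}
N_{00}N_{01}N_{00}N_{11}=N_{00}N_{01}N_{10}N_{01}.
\end{equation}

Introduce one function symbol for each member of $\Fc$ and each way of filling its counted positions with the variables $u_d,v_d$. Each $N_{ij}$ is the total weight of the instance under an interpretation of these symbols on $E$. Taking direct products, the two sides of \eqref{eq:four} are its total weights under two interpretations $\mathbb A$ and $\mathbb B$ on $E^4$.

These weights agree on all instances if and only if $\mathbb A$ and $\mathbb B$ are isomorphic, which is decidable. We recall the argument for the nontrivial direction, which follows Lov\'asz \cite{Lov}. Use the elements of $\mathbb A$ as variables. The indicator that a map from $\mathbb A$ to $\mathbb A$ or to $\mathbb B$ preserves all function values is one and the same polynomial in the values of the constraints. So the number of such maps is the same for both targets. Identifying variables gives the same conclusion for maps that are constant on the blocks of a given partition. M\"obius inversion then gives it for injective maps. The identity is such an injective map into $\mathbb A$. Hence there is one into $\mathbb B$, and it is an isomorphism.
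\end{proof}

\section{Classification without auxiliary variables}\label{sec:pure}

\begin{proof}[Proof of Theorem~\ref{th:intro2}]
The hypothesis says that every $g\in\Fc$ with $g(\mathbf0)\ne0$ is separable. If it fails, Lemmas~\ref{lem:nonsep} and~\ref{lem:const} give hardness.

If it holds, we check the hypotheses of Lemma~\ref{lem:alg}. The value $N_I(\tau)$ is just a product of constraint values, so it is computable in polynomial time. If $I$ is not 0-valid, some constraint vanishes at $\mathbf0$, and its variables block $I$. Finally, let $I$ be 0-valid and let $s,t$ be disjoint with $N_I(t)\ne0$. Every constraint is nonzero at both $\mathbf0$ and $t$, and $s,t$ induce disjoint tuples on its arguments. Multiplying the separability identities of the constraints shows that $N_I$ is separable.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:decide}
Bulatov and Marx \cite{BM} show that both decision problems are fixed-parameter tractable for the relation $\{(0,0),(1,0),(2,0),(0,2),(2,2)\}$. It contains $(1,0)$ and $(0,2)$ but not $(1,2)$, so counting is hard.

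They also show that OCSP is fixed-parameter tractable for $(\{0,1\}^2\times\{0,2\})\setminus\{(1,1,2)\}$ and becomes hard when constants are added. Counting is hard without constants, because substituting $2$ for the last argument gives a nonseparable relation.
\end{example}

\begin{example}
Theorem~\ref{th:intro2} is incomparable with the classical dichotomy. For the Boolean relation $x\vee y$, counting all solutions is \#P-hard, while the theorem recovers the tractability of counting vertex covers of size $k$ \cite{FG}. For the function $(-1)^{xy}$, the unrestricted sum is a quadratic Gauss sum and is computable in polynomial time. This function is not separable, so the sum over assignments of size $k$ is \Wone-hard.
\end{example}

\begin{example}
Let $\Gamma$ be a finite set of nonempty Boolean relations, and let the input specify which variables are counted. All three cases of Theorem~\ref{th:main} occur.

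If some relation is not affine over $\mathbb Z_2$, the problem is \#P-hard for $k=0$ \cite{CH}. Otherwise (C1) holds. So does (C2), since for a 0-valid instance $N_I$ is constant on its support, which is a subspace.

Suppose that every relation is definable by equations in at most two variables. On each connected component of the equations, one value determines all others. So there is no soft link, and the problem is fixed-parameter tractable.

In the remaining case, some relation implies an equation of minimal support with at least three variables. Substitute constants for all but three variables of this equation, make one of the three counted, and let all other variables be auxiliary. This gives a soft link of the form $x+y+w=c$. The problem is \Wone-hard and solvable in time $n^{O(k)}$.
\end{example}

\begin{example}
Let $D=\mathbb Z_2$ and $E=\mathbb Z_2^2$. For auxiliary variables $x,y,u$ and counted variables $w,w',w''$, take the relations
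\[
x_1=y_1,\qquad x_2+y_2+u_2=0,\qquad x_1=w,\qquad w+w'+w''=0 .
\]
They are affine, so (C1) and (C2) hold. The second coordinates are independent of everything else. The first coordinates are constant on the components of the equality constraints. Hence there is no soft link, and the problem is tractable.

An instance can contain an arbitrary linear system on the second coordinates. Also, the counted variable that a constant forces to be nonzero can be arbitrarily far from that constant. The first feature is handled by Theorem~\ref{th:ccl}, and the second by Lemma~\ref{lem:block}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGR} P.~Aivasiliotis, A.~G\"obel and M.~Roth. Symmetric parameterised Holants on hypergraphs: towards a classification for parameterised VCSPs. arXiv:2508.19794, 2025.

\bibitem{AGRS} P.~Aivasiliotis, A.~G\"obel, M.~Roth and J.~Schmitt. Parameterised Holant problems. In \emph{ICALP}, 2025.

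\bibitem{BB} L.~Barto and J.~Bul\'in. Deciding absorption in relational structures. \emph{Algebra Universalis} 78, 2017.

\bibitem{Bul} A.~A. Bulatov. The complexity of the counting constraint satisfaction problem. \emph{J. ACM} 60(5), 2013.

\bibitem{BD} A.~A. Bulatov and V.~Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. \emph{Inf. Comput.} 205(5), 2007.

\bibitem{BM} A.~A. Bulatov and D.~Marx. Constraint satisfaction parameterized by solution size. \emph{SIAM J. Comput.} 43(2), 2014. arXiv:1206.4854.

\bibitem{CC} J.-Y. Cai and X.~Chen. Complexity of counting CSP with complex weights. \emph{J. ACM} 64(3), 2017.

\bibitem{CCL} J.-Y. Cai, X.~Chen and P.~Lu. Nonnegative weighted \#CSP: an effective complexity dichotomy. \emph{SIAM J. Comput.} 45(6), 2016.

\bibitem{CH} N.~Creignou and M.~Hermann. Complexity of generalized satisfiability counting problems. \emph{Inf. Comput.} 125(1), 1996.

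\bibitem{CV} N.~Creignou and H.~Vollmer. Parameterized complexity of weighted satisfiability problems: decision, enumeration, counting. \emph{Fundam. Inform.} 136(4), 2015.

\bibitem{CDM} R.~Curticapean, H.~Dell and D.~Marx. Homomorphisms are a good basis for counting small subgraphs. In \emph{STOC}, 2017.

\bibitem{DGJ} M.~Dyer, L.~A. Goldberg and M.~Jerrum. The complexity of weighted Boolean \#CSP. \emph{SIAM J. Comput.} 38(5), 2009.

\bibitem{DR} M.~Dyer and D.~Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J. Comput.} 42(3), 2013.

\bibitem{FG} J.~Flum and M.~Grohe. The parameterized complexity of counting problems. \emph{SIAM J. Comput.} 33(4), 2004.

\bibitem{KKPW} E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlstr\"om. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. arXiv:2207.07422, 2022.

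\bibitem{Lin} B.~Lin. The parameterized complexity of the $k$-Biclique problem. \emph{J. ACM} 65(5), 2018. arXiv:1406.3700.

\bibitem{Lov} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem{Marx} D.~Marx. Parameterized complexity of constraint satisfaction problems. \emph{Comput. Complexity} 14(2), 2005.

\bibitem{MR} D.~Marx and I.~Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Inf. Process. Lett.} 109(20), 2009.

\bibitem{Wei} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
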